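\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}[1][Proof]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}
\newenvironment{remark}[1][Remark]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\newcommand{\F}{\mathbb F}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Gap}{\operatorname{Gap}}

\begin{document}

\title{Hardness of the minimum distance of self-dual codes and graph states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A self-dual code is a linear code equal to its dual. Such codes give the
quantum codes of dimension one, that is, stabilizer states and graph states.
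The minimum distance of a general linear code of length $N$ is hard to
approximate even within an additive error proportional to $N$. For graph states,
the reductions known to us give only a sublinear error. In this paper, we first
show that for every $\varepsilon>0$ it is NP-hard, under deterministic
reductions, to distinguish distance at most $\varepsilon N$ from distance at
least $N/400$, both for binary doubly even self-dual codes and for bipartite
graph states. Under randomized reductions the second threshold reaches the
Gilbert--Varshamov bound, which is $0.110N$ for codes and $0.189N$ for graph
states. Next, for folded self-dual codes over alphabets of polynomial size, we
obtain deterministically the gap between $\varepsilon N$ and
$(\frac12-\varepsilon)N$, which is optimal. Finally, we prove that deciding
whether a self-dual code is MDS, or whether a stabilizer state is absolutely
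maximally entangled, is coNP-complete. Our tools are rescalings of coordinates
that make a Gram matrix vanish, neighbors of self-dual codes, and algebraic
geometry and Reed--Solomon codes.
\end{abstract}

\section{Introduction}

A linear code $\mathcal C$ is called self-dual if $\mathcal C=\mathcal C^\perp$.
A binary self-dual code with all weights divisible by $4$ is said to be of
Type~II. The Golay code of length $24$ is an example. Type~II codes are closely
tied to designs, invariant theory and unimodular lattices, and they meet the
Gilbert--Varshamov bound \cite{MST72}. In quantum information, a self-dual code
defines a stabilizer state \cite{CRSS98}. If the code has distance $d$, then any
$d-1$ parties of this state are maximally mixed, and an MDS code gives an
absolutely maximally entangled (AME) state. Every stabilizer state of qubits is
locally equivalent to a graph state \cite{VDD04}.

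The complexity of the minimum distance of a general linear code has been studied
at length. Vardy \cite{Var97} proved that computing it is NP-hard. Dumer,
Micciancio and Sudan \cite{DMS03} proved hardness of approximation under
randomized reductions, within any constant factor and within an additive error
linear in the length. Deterministic reductions were found by Cheng and Wan
\cite{CW12} and by Austrin and Khot \cite{AK14}. Over large fields, it is
coNP-complete to decide whether a code is MDS \cite{Kha95,Var97}.

These results pass at once to binary self-orthogonal codes, by repeating each
coordinate. They do not pass in this way to self-dual codes. A self-dual code
containing a repeated code has many more words, and these must all be kept heavy.
The closest results that we know concern quantum codes of length $N$.

(i) The distance of a graph state is NP-hard to compute and to approximate within
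a constant factor \cite{JMP12}.

(ii) The distance of a stabilizer code is NP-hard to compute, and hard to
approximate within an additive error of order $\sqrt N$ \cite{KK23}.

(iii) Hardness with sublinear additive errors holds for CSS codes and for graph
states \cite{GJS25}.

Kapshikar and Kundu \cite{KK23} asked whether the additive error can be made
proportional to $N$. Grigorescu, Jha and Samperton \cite{GJS25} showed that
hypergraph product codes cannot achieve this, and raised the possibility of a
square root barrier.

The aim of this paper is to settle the question for self-dual codes and graph
states. We prove that a linear additive error is NP-hard to achieve for Type~II
codes and for bipartite graph states (Theorem~\ref{main} and
Corollary~\ref{quantum}). We then enlarge the gap to the Gilbert--Varshamov bound
with randomness (Theorem~\ref{GV}), and to the Singleton bound without randomness
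over larger alphabets (Theorem~\ref{folded}). The exact MDS property is treated
in Theorem~\ref{MDS}. The main step places an arbitrary code inside a self-dual
code of proportional length without creating any other light word. The
constructions that we combine for this purpose are classical, and each is credited
where it is used.

Section~\ref{Pre} collects definitions and known results. Section~\ref{TypeII}
constructs Type~II codes with prescribed light words and proves the main theorem.
Section~\ref{Large} deals with the larger gaps, and Section~\ref{SecMDS} with
self-dual MDS codes.

\section{Preliminaries}\label{Pre}

Codes are linear and are given by generator matrices. Duals are taken for the
form $\langle x,y\rangle=\sum x_iy_i$. We write $\wt(x)$ for the Hamming weight,
$d(\mathcal C)$ for the minimum distance and $\mathbf 1$ for the all-one vector.
A code is \emph{self-orthogonal} if $\mathcal C\subseteq\mathcal C^\perp$. A
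binary code is \emph{doubly even} if all its weights are divisible by $4$. For
binary vectors,
\begin{equation}\label{weights}
\wt(x+y)=\wt(x)+\wt(y)-2\,|\supp x\cap\supp y|.
\end{equation}
Hence a doubly even code is self-orthogonal, and the sum of two mutually
orthogonal doubly even codes is doubly even.

The \emph{symplectic weight} of $(x,z)\in\F_2^N\times\F_2^N$ is
$|\supp x\cup\supp z|$. A stabilizer state of $N$ qubits corresponds to a
Lagrangian subspace for the form $\langle x,z'\rangle+\langle x',z\rangle$. Its
\emph{distance} is the least symplectic weight of a nonzero vector of this
subspace. The \emph{graph state} of a graph with adjacency matrix $A$ corresponds
to $\{(x,Ax):x\in\F_2^N\}$. Any Lagrangian subspace can be brought to this form
in polynomial time by a map preserving symplectic weights \cite{VDD04}.

For a class of codes or states and for $0<a<b$, the problem $\Gap(a,b)$ asks to
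distinguish members of length $N$ and distance at most $aN$ (\emph{yes instances})
from those of distance at least $bN$ (\emph{no instances}). If it is NP-hard, then
so is approximating the distance within an additive error smaller than $(b-a)N/2$.
NP-hardness refers to deterministic polynomial-time many-one reductions unless
stated otherwise.

We use the following three known results.

\begin{proposition}[\cite{CW12,AK14}]\label{CW}
Let $\gamma>1$ be a constant. Given a nonzero binary code $\mathcal C$ and an
integer $t\ge1$, it is NP-hard to distinguish $d(\mathcal C)\le t$ from
$d(\mathcal C)>\gamma t$.
\end{proposition}

\begin{proposition}[\cite{AGHP92}]\label{bias}
Let $\eta>0$ be a constant. In time polynomial in $n$, one can construct a
multiset $R\subseteq\F_2^n$ such that, for each nonzero $v\in\F_2^n$, the
proportion of $r\in R$ with $\langle r,v\rangle=1$ lies in
$[\frac12-\eta,\frac12+\eta]$.
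\end{proposition}

\begin{proposition}[\cite{GS96,SAK01}]\label{GS}
Let $G$ be a positive power of $16$. There is a curve over $\F_{256}$ of genus at
most $G$, with a rational point $P$ and $15G$ further rational points, having the
following property. For $0\le a<15G$, the code $\mathcal B_a$ obtained by
evaluating $L(aP)$ at these $15G$ points can be constructed in time polynomial
in $G$.
\end{proposition}

The usual bounds for algebraic geometry codes give $\dim\mathcal B_a\le a+1$ and
$d(\mathcal B_a^\perp)\ge a-2G+2$. The coordinatewise product of two words of
$\mathcal B_a$ lies in $\mathcal B_{2a}$.

Finally, let $a_1,\dots,a_n$ be distinct elements of a field, and put
$u_i=\prod_{j\ne i}(a_i-a_j)^{-1}$. By Lagrange interpolation, $\sum_iu_ia_i^e$ is
the coefficient of $X^{n-1}$ in the remainder of $X^e$ modulo $\prod_i(X-a_i)$.
Thus
\begin{equation}\label{lagrange}
\sum_iu_ia_i^e=0\quad(0\le e\le n-2),\qquad \sum_iu_ia_i^{n}=\sum_ia_i.
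\end{equation}

\section{Construction of Type II codes and hardness of their distance}\label{TypeII}

In this section, we build Type~II codes whose light words are prescribed, and we
deduce the main theorem. We begin by widening the gap in Proposition~\ref{CW}.
The method is distance amplification in the style of \cite{ABNNR92}.

\begin{lemma}\label{amplify}
Let $0<\eta<\frac18$. Given a nonzero binary $[n,k]$ code $\mathcal C$ with
$k\le\eta n$, it is NP-hard to distinguish the following cases.

(i) $d(\mathcal C)\le\eta n$.

(ii) Every nonzero word has weight between $(\frac12-2\eta)n$ and
$(\frac12+\eta)n$.
\end{lemma}
\begin{proof}
Let $(\mathcal C_0,t)$ be an instance of Proposition~\ref{CW} of length $n_0$,
with $\gamma=2/\eta^2$. We may assume $\gamma t\le n_0$, since otherwise the
answer is known. Choose an integer $b$ with $\eta\gamma t/2<2^b\le\eta\gamma t$,
and the least $m$ with $2^m\ge n_0$. Then $0\le b\le m$.

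Label the coordinates by distinct elements of $\F_{2^m}$, and fix an additive
subgroup $H$ of index $2^b$. For $\alpha,\beta\in\F_{2^m}$, let
$c^{\alpha,\beta}$ be the word obtained from $c$ by setting to zero each
coordinate $i$ with $\alpha i+\beta\notin H$. For uniform $(\alpha,\beta)$, the
events $\alpha i+\beta\in H$ are pairwise independent, of probability $2^{-b}$.
Let $\pi(c)$ be the probability that $c^{\alpha,\beta}\neq0$. The union bound and
Chebyshev's inequality give, for $c\ne0$,
\[
1-\frac{2^b}{\wt(c)}\le\pi(c)\le\frac{\wt(c)}{2^b}.
\]
So $\pi(c)\le\eta$ when $\wt(c)\le t$, and $\pi(c)\ge1-\eta$ when
$\wt(c)>\gamma t$.

Take $R\subseteq\F_2^{n_0}$ from Proposition~\ref{bias}. Let $\mathcal C$ be the
image of $\mathcal C_0$ under the linear map
\[
c\longmapsto\big(\langle r,c^{\alpha,\beta}\rangle\big)_{\alpha,\beta\in\F_{2^m},\ r\in R}.
\]
This map is injective because $c^{0,0}=c$. The image of $c$ has relative weight
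between $(\frac12-\eta)\pi(c)$ and $(\frac12+\eta)\pi(c)$, which gives (i) and
(ii). Repeating all coordinates $\lceil1/\eta\rceil$ times ensures $k\le\eta n$.
\end{proof}

Next we need good Type~II codes that can be constructed efficiently. The first
half of the proof below follows the approach of \cite{ALT01}. The second half is
a shadow construction in the sense of \cite{CS90,BP91}.

\begin{lemma}\label{good}
Let $G$ be a positive power of $16$. In time polynomial in $G$, one can construct
a Type~II code $\mathcal E$ of length $N$ with $96G\le N\le240G$ and
$d(\mathcal E)>2G$.
\end{lemma}
\begin{proof}
Since $\dim\mathcal B_{8G}<15G$, we can compute a nonzero
$w\in\mathcal B_{8G}^\perp$. Its weight $n_1$ satisfies $6G\le n_1\le15G$. Put
\[
\mathcal B=\big\{(\sqrt{w_j}\,x_j)_{j\in\supp w}:\ x\in\mathcal B_{4G}\big\}.
\]
For $x,y\in\mathcal B_{4G}$ we have $\sum_j w_jx_jy_j=0$, so $\mathcal B$ is
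self-orthogonal. A word of $\mathcal B^\perp$, rescaled and padded with zeros, is
a word of $\mathcal B_{4G}^\perp$. Hence $d(\mathcal B^\perp)>2G$.

Expand each symbol in a self-dual basis of $\F_{256}$ over $\F_2$. This operation
commutes with duality and does not decrease weights. We get a binary
self-orthogonal code of length $8n_1$ whose dual distance exceeds $2G$. By
adjoining vectors of even weight from the dual, one at a time, we extend it to a
self-dual code $\mathcal E_1$. Then $d(\mathcal E_1)>2G$.

If $\mathcal E_1$ is doubly even, take
$\mathcal E=\mathcal E_1\oplus\mathcal E_1$. Otherwise, by (\ref{weights}), the
map $\varphi(x)=\wt(x)/2\bmod2$ is a nonzero linear form on $\mathcal E_1$.
Compute $e\in\mathcal E_1$ with $\varphi(e)=1$, and a vector $s$ with
$\langle s,x\rangle=\varphi(x)$ for all $x\in\mathcal E_1$. Put
\[
\mathcal E_0=\{(x,y)\in\mathcal E_1^2:\varphi(x)=\varphi(y)\},\qquad
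z=(s,s+e),\qquad \mathcal E=\mathcal E_0\cup(z+\mathcal E_0).
\]
The code $\mathcal E_0$ is doubly even, has dimension $8n_1-1$, and is orthogonal
to $z$. As $\mathbf 1\in\mathcal E_1$ and $\varphi(\mathbf 1)=0$, the weight of
$s$ is even. As $\langle s,e\rangle=1$ and $\wt(e)\equiv2\pmod4$, Equation
(\ref{weights}) gives $\wt(s+e)\equiv\wt(s)\pmod 4$. Thus $4$ divides $\wt(z)$.
Also $s\notin\mathcal E_1$, so $z\notin\mathcal E_0$. Therefore $\mathcal E$ is a
Type~II code of length $16n_1$.

The nonzero words of $\mathcal E_0$ have weight greater than $2G$. The two halves
of a word $z+(x,y)$, with $(x,y)\in\mathcal E_0$, add up to
$e+x+y\in\mathcal E_1$. This sum is nonzero because $\varphi$ takes the value $1$
on it. So these words too have weight greater than $2G$.
\end{proof}

The following is the code analogue of Kneser's neighbor construction
\cite{Kne57}.

\begin{lemma}\label{neighbor}
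Let $\mathcal E$ be a self-dual code and $\mathcal K$ a self-orthogonal code of
the same length $N$, with $\mathcal E\cap\mathcal K=\{0\}$. Put
$\mathcal S=\mathcal E\cap\mathcal K^\perp$ and
$\mathcal D=\mathcal S+\mathcal K$. Then
$\mathcal S^\perp=\mathcal E+\mathcal K$, and $\mathcal D$ is self-dual. If
$\mathcal E$ and $\mathcal K$ are binary and doubly even, then $\mathcal D$ is of
Type~II.
\end{lemma}
\begin{proof}
We have $\mathcal S^\perp=\mathcal E^\perp+\mathcal K=\mathcal E+\mathcal K$, so
$\dim\mathcal S=N/2-\dim\mathcal K$. The codes $\mathcal S$ and $\mathcal K$ are
self-orthogonal, mutually orthogonal, and meet only in $0$. Hence $\mathcal D$ is
self-orthogonal of dimension $N/2$. The last claim follows from (\ref{weights}).
\end{proof}

\begin{proposition}\label{embed}
Let $\mathcal E$ be a Type~II code of length $N$ and $\mathcal C$ a binary code of
length $n$. Let $r$ be a positive multiple of $4$ with $rn<d(\mathcal E)$, and put
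\[
\mathcal K=\{(\underbrace{c,\dots,c}_{r},0,\dots,0):c\in\mathcal C\}\subseteq\F_2^N.
\]
Then the code $\mathcal D$ of Lemma~\ref{neighbor} is of Type~II and contains
$\mathcal K$. Every word of $(\mathcal E+\mathcal K)\setminus\mathcal K$, and so
every word of $\mathcal D\setminus\mathcal K$, has weight at least
$d(\mathcal E)-rn$.
\end{proposition}
\begin{proof}
The code $\mathcal K$ is doubly even, and its words have weight at most $rn$. Thus
$\mathcal E\cap\mathcal K=\{0\}$ and Lemma~\ref{neighbor} applies. If
$e\in\mathcal E$ is nonzero and $x\in\mathcal K$, then
$\wt(e+x)\ge d(\mathcal E)-rn$.
\end{proof}

\begin{corollary}\label{universal}
Given a binary code $\mathcal C$ of length $n$, one can construct in polynomial
time a Type~II code of length $O(n)$ whose words of weight at most $4n$ are
exactly the words $(c,c,c,c,0,\dots,0)$ with $c\in\mathcal C$.
\end{corollary}
\begin{proof}
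Use Lemma~\ref{good} with the least $G\ge4n$, and Proposition~\ref{embed} with
$r=4$.
\end{proof}

\begin{theorem}\label{main}
For every $0<\varepsilon<\frac1{400}$, the problem
$\Gap(\varepsilon,\frac1{400})$ is NP-hard for Type~II codes.
\end{theorem}
\begin{proof}
Let $\mathcal C$ be an instance of Lemma~\ref{amplify} of length $n$, with
$\eta=\varepsilon$. Let $G$ be the least power of $16$ with $G\ge100n$, and take
$\mathcal E$ from Lemma~\ref{good}. Let $r$ be the largest multiple of $4$ with
$rn\le4G/3$. Then $rn\ge4G/3-4n\ge1.29\,G$. Form $\mathcal K$ and $\mathcal D$ as
in Proposition~\ref{embed}.

In case (i), $\mathcal K$ has a nonzero word of weight at most
$\eta rn\le\varepsilon N$.

In case (ii), the nonzero words of $\mathcal K$ have weight at least
$0.49\cdot1.29\,G>0.6\,G$. The other nonzero words of $\mathcal E+\mathcal K$ have
weight greater than $2G-4G/3>0.6\,G$. Since $N\le240G$, we get
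$d(\mathcal D)\ge N/400$.
\end{proof}

\begin{corollary}\label{quantum}
For every $0<\varepsilon<\frac1{400}$, the problem
$\Gap(\varepsilon,\frac1{400})$ is NP-hard for graph states of bipartite graphs.
\end{corollary}
\begin{proof}
After a permutation of the coordinates, a self-dual code $\mathcal D$ has a
generator matrix $[I:M]$. Consider the bipartite graph with biadjacency matrix
$M$. For $x=(u,v)$ we have $Ax=(Mv,M^Tu)$. Hence
\[
\supp x\cup\supp Ax=\supp(u,M^Tu)\cup\supp(Mv,v).
\]
The words $(u,M^Tu)$ run over $\mathcal D$, and the words $(Mv,v)$ run over
$\mathcal D^\perp=\mathcal D$. So the graph state has distance $d(\mathcal D)$,
and Theorem~\ref{main} applies.
\end{proof}

\begin{remark}
The same gap holds for CSS codes with a positive number of logical qubits. In the
proof of Theorem~\ref{main}, use $\mathcal S$ for both the $X$ and the $Z$
stabilizers. This code has $2\dim\mathcal C$ logical qubits. Its distance is the
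least weight in $(\mathcal E+\mathcal K)\setminus\mathcal S$, and this set
contains every nonzero word of $\mathcal K$.

Corollary~\ref{universal} also transfers other properties of light words. For
instance, there are binary codes with exponentially many words of minimum weight
\cite{ABV01}. Hence there are Type~II codes with the same property.
\end{remark}

\section{Hardness up to the Gilbert--Varshamov and Singleton bounds}\label{Large}

In this section, we replace the constant $\frac1{400}$ by the natural thresholds.
Let $H_2$ be the binary entropy function. Define $\delta_2\approx0.110$ and
$\delta_4\approx0.189$ as the roots in $(0,\frac12)$ of
\[
H_2(\delta_2)=\tfrac12,\qquad H_2(\delta_4)+\delta_4\log_23=1.
\]
Our randomized reductions always map yes instances to yes instances. They map no
instances to no instances with probability at least $\frac23$. The counting is
that of \cite{MST72}, carried out above a given subcode.

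\begin{theorem}\label{GV}
Let $0<\varepsilon<\frac1{20}$. The following problems are NP-hard under
randomized reductions.

(i) $\Gap(\varepsilon,\delta_2-\varepsilon)$ for Type~II codes.

(ii) $\Gap(\varepsilon,\delta_4-\varepsilon)$ for graph states.
\end{theorem}
\begin{proof}
Let $\mathcal C$ be an $[n,k]$ instance of Lemma~\ref{amplify}, where
$\eta\le\varepsilon$ is a small constant. By repeating coordinates, we may assume
that $n$ is large.

(i) Put $N=8n$. Let $\mathcal K$ be spanned by $\mathbf 1$ and the eightfold
repetition of $\mathcal C$. It is doubly even. In the yes case it has a nonzero
word of weight at most $\eta N$. In the no case all its nonzero words have weight
at least $(\frac12-2\eta)N$.

The map $x\mapsto\wt(x)/2\bmod2$ induces a nondegenerate quadratic form on
$V=\mathcal K^\perp/\mathcal K$. Here $\dim V=2h$ with $h\ge N/2-\eta N-1$. Since
$8$ divides $N$, the code $\mathcal K$ lies in a Type~II code \cite{MST72}. So the
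form is hyperbolic, and it has $(2^h-1)(2^{h-1}+1)$ nonzero singular vectors.

Build a totally singular subspace $W$ of dimension $h$ one vector at a time. At
each step, adjoin a uniformly random singular vector of $W^\perp\setminus W$. At
least half of the vectors of $W^\perp$ qualify, so rejection sampling runs in
polynomial time. In the exponentially unlikely event that it fails, complete $W$
arbitrarily. Apart from that event, the distribution of $W$ is invariant under the
orthogonal group. By Witt's theorem, this group is transitive on nonzero singular
vectors. So each of them lies in $W$ with probability $1/(2^{h-1}+1)$.

The preimage $\mathcal D$ of $W$ is a Type~II code containing $\mathcal K$. The
probability that $\mathcal D\setminus\mathcal K$ has a word of weight at most
$(\delta_2-\varepsilon)N$ is at most $2^{H_2(\delta_2-\varepsilon)N-h+1}$. This
tends to $0$ once $\eta<\frac12-H_2(\delta_2-\varepsilon)$.

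(ii) Put $N=n$ and $\mathcal K=\mathcal C\times\{0\}$, which is isotropic for the
symplectic form. The space $V=\mathcal K^\perp/\mathcal K$, with the dual taken
for this form, has dimension $2h$ where $h=N-k\ge(1-\eta)N$. Choose a random
Lagrangian subspace of $V$ in the same way. It contains each nonzero vector with
probability $1/(2^h+1)$. For $\delta=\delta_4-\varepsilon$, at most
$2^{(H_2(\delta)+\delta\log_23)N}$ vectors have symplectic weight at most
$\delta N$. So for small $\eta$, with probability tending to $1$, the preimage has
no such vector outside $\mathcal K$. Its distance is then at most $\eta N$ in the
yes case and at least $\delta N$ in the no case. Finally, convert it to a graph
state.
\end{proof}

Over larger alphabets, randomness is not needed. Let $\mathcal D$ be a self-dual
code of length $sN$ over a finite field $\F$. Group its coordinates into $N$
blocks of size $s$, and define the weight of a word as its number of nonzero
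blocks. We call this an \emph{$s$-folded self-dual code of length $N$}. Its
distance is at most $N/2+1$ by the Singleton bound. The uniform superposition of
its words is a stabilizer state of $N$ parties with the same distance.

Suppose that $\F$ has characteristic $2$ and $|\F|>sN$, with $s\ge4$ even. Let
$\theta$ be a primitive element. Put $a_l=\theta^l$ for $0\le l<sN$, so that each
block consists of $s$ consecutive powers, as in the folded Reed--Solomon codes of
\cite{GR08}. Let $u_l$ be as in (\ref{lagrange}), and put $v_l=\sqrt{u_l}$ and
$\kappa=sN/2$. By (\ref{lagrange}), the code
\[
\mathcal E=\{(v_lf(a_l))_l:\ f\in\F[X],\ \deg f<\kappa\}
\]
is self-dual. For $c\in\F^N$, let $\iota(c)$ be the word whose $l$-th entry is
$c_iv_la_l^{\kappa}$, where $i$ is the block containing $l$. The blocks on which
$\iota(c)$ is nonzero are those with $c_i\ne0$.

\begin{lemma}\label{shift}
For every nonzero $e\in\mathcal E$ and every $c\in\F^N$, the word $e+\iota(c)$ has
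more than $\big(\frac12-\frac1{2(s-1)}\big)N$ nonzero blocks.
\end{lemma}
\begin{proof}
Let $e$ come from $f=\sum_{j<\kappa}f_jX^j$. Put
\[
g(X)=f(\theta X)-\theta^\kappa f(X)=\sum_{j<\kappa}(\theta^j-\theta^\kappa)f_jX^j.
\]
The order of $\theta$ exceeds $\kappa$, so $g\ne0$. If block $i$ of $e+\iota(c)$
is zero, then $f(a_l)=c_ia_l^\kappa$ at all $s$ points of the block. So $g$
vanishes at the first $s-1$ of them. As $\deg g<\kappa$, fewer than
$\kappa/(s-1)=\big(\frac12+\frac1{2(s-1)}\big)N$ blocks are zero.
\end{proof}

\begin{theorem}\label{folded}
For every $0<\varepsilon<\frac14$ there is an $s$ such that
$\Gap(\varepsilon,\frac12-\varepsilon)$ is NP-hard for $s$-folded self-dual codes
of length $N$ over fields of size at most $2sN$.
\end{theorem}
\begin{proof}
Choose an even $s\ge4$ with $1/(2(s-1))\le\varepsilon$. Let $\mathcal C$ be an
instance of Lemma~\ref{amplify} of large length $n$, with $\eta=\varepsilon/4$.
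Put $N=2n+2$, and take $\F$ of characteristic $2$ with $sN<|\F|\le2sN$. The
$\F$-span $\mathcal C_{\F}$ of $\mathcal C$ has the same minimum distance as
$\mathcal C$, as one sees by expanding a word in a basis of $\F$ over $\F_2$.

We have $\langle\iota(c),\iota(c')\rangle=\sum_i\omega_ic_ic'_i$, where $\omega_i$
is the sum of $u_la_l^{2\kappa}$ over block $i$. Choose nonzero $\mu_i\in\F$ with
$\omega_i\mu_i^2\in\{0,1\}$. Among the $2n+2$ blocks, choose $n$ disjoint pairs
such that $\omega_i\mu_i^2$ is constant on each pair. For
$x\in\mathcal C_{\F}$, define $\tilde x\in\F^N$ by $\tilde x_i=\mu_ix_j$ if $i$
belongs to the $j$-th pair, and $\tilde x_i=0$ if $i$ is in no pair. The two
blocks of a pair contribute equal terms to
$\langle\iota(\tilde x),\iota(\tilde y)\rangle$, and these cancel. So
$\mathcal K=\{\iota(\tilde x):x\in\mathcal C_{\F}\}$ is self-orthogonal. Its
distance in blocks is $2d(\mathcal C)$.

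By Lemma~\ref{shift}, $\mathcal E\cap\mathcal K=\{0\}$. The self-dual code
$\mathcal D$ of Lemma~\ref{neighbor} contains $\mathcal K$, and every word of
$\mathcal D\setminus\mathcal K$ has more than $(\frac12-\varepsilon)N$ nonzero
blocks. It remains to note that $2d(\mathcal C)\le\varepsilon N$ in the yes case,
while $2d(\mathcal C)\ge(\frac12-2\eta)(N-2)\ge(\frac12-\varepsilon)N$ in the no
case.
\end{proof}

\begin{remark}
Theorem~\ref{folded} is optimal. Always answering $N/4$ approximates the distance
within $N/4+1$, whereas an error of $(\frac14-\varepsilon)N$ is NP-hard to achieve
for suitable $s$. The thresholds in Theorem~\ref{GV} cannot be raised without also
producing arbitrarily long codes or states above the Gilbert--Varshamov bound.
\end{remark}

\section{Hardness of recognizing self-dual MDS codes}\label{SecMDS}

In this section, the characteristic $p$ is fixed, and the field is part of the
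input, given by an irreducible polynomial over $\F_p$. The link between subset
sums and Vandermonde matrices with one skipped power is due to Khachiyan
\cite{Kha95} and Vardy \cite{Var97}. Self-dual codes of this shape were studied by
Han and Zhang \cite{HZ24}. We include the short verification.

\begin{proposition}\label{skip}
Let $k\ge2$, and let $a_1,\dots,a_{2k}\in\F_q$ be distinct with sum $0$. Let $u_i$
be as in (\ref{lagrange}), and choose $v_i\in\F_{q^2}$ with $v_i^2=u_i$. Let
$\mathcal D$ be the code over $\F_{q^2}$ generated by the rows $(v_ia_i^e)_i$ for
$e\in\{0,1,\dots,k-2,k\}$. Then $\mathcal D$ is self-dual. It is MDS if and only
if no $k$ of the $a_i$ have sum $0$.
\end{proposition}
\begin{proof}
The $k$ rows are independent, since a nonzero polynomial of degree at most $k$
cannot have $2k$ roots. The sum of two exponents is either at most $2k-2$ or equal
to $2k$. By (\ref{lagrange}), the Gram matrix of the rows is zero. So $\mathcal D$
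is self-dual. The minor on a set $I$ of $k$ columns equals, up to sign,
\[
\prod_{i\in I}v_i\ \prod_{\substack{i,j\in I\\ i<j}}(a_j-a_i)\ \sum_{i\in I}a_i.
\]
The code is MDS exactly when all these minors are nonzero.
\end{proof}

\begin{lemma}\label{half}
Given $2k$ distinct vectors of $\F_p^m$ with sum $0$, it is NP-hard to decide
whether some $k$ of them have sum $0$.
\end{lemma}
\begin{proof}
We reduce from exact cover by triples \cite{GJ79}. Consider $t$ distinct triples
in a set of size $3\rho$, where we may assume $t\ge\rho\ge3$. Let
$y_1,\dots,y_t\in\F_p^{3\rho}$ be their incidence vectors. If $\rho$ of them add
up to $\mathbf 1$, then each point is covered at least once, and so exactly once
by counting. Hence such choices are precisely the exact covers.

By a \emph{packet} of size $\ell\ge3$ and value $y\in\F_p^{3\rho}$, we mean the
vectors
\[
e_1,\ \dots,\ e_{\ell-1},\ y-e_1-\dots-e_{\ell-1},
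\]
where the $e_j$ are unit vectors on new coordinates used by no other vector. The
sum of the packet is $y$. A subset with sum $0$ contains either the whole packet or
none of it.

Put $k=2t$. Take the $y_i$, a packet $A$ of size $2t-\rho$ and value
$-\mathbf 1$, and a packet $B$ of size $t+\rho$ and value $\mathbf 1-\sum y_i$.
These are $2k$ distinct vectors with sum $0$. Since $t<k<3t=|A|+|B|$, a subset of
size $k$ and sum $0$ contains exactly one packet. Passing to the complement if
necessary, we may assume that it is $A$. The rest of the subset then consists of
$\rho$ vectors $y_i$ with sum $\mathbf 1$. Conversely, an exact cover together
with $A$ is a subset of size $k$ and sum $0$.
\end{proof}

\begin{theorem}\label{MDS}
For every prime $p$, the following problems over finite fields of characteristic
$p$ are coNP-complete.

(i) Deciding whether a self-dual code is MDS.

(ii) Deciding whether the uniform superposition of the words of a self-dual code
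is an AME state.
\end{theorem}
\begin{proof}
The state in (ii) is AME exactly when the code is MDS, so the two problems are the
same. A vanishing maximal minor certifies that a code is not MDS, so they lie in
coNP.

Take an instance of Lemma~\ref{half} in $\F_p^m$, and put $q=p^m$. For fixed $p$,
one can construct $\F_{q^2}$ \cite{Sho90} and extract square roots in it
\cite{Ber70} in deterministic polynomial time. Find the subfield $\F_q$ by linear
algebra, and identify it with $\F_p^m$ through a basis. The code of
Proposition~\ref{skip} is MDS if and only if the instance has no solution.
\end{proof}

\section{Concluding Remarks}

Self-duality does not make the minimum distance easier to compute or to
approximate. Every binary code appears, up to repetition, as the set of light
words of a Type~II code of proportional length. It follows that the distance of
Type~II codes and of graph states is NP-hard to approximate within an additive
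error linear in the length, so there is no square root barrier for these classes.
For folded self-dual codes, the gap obtained is the largest that the Singleton
bound permits.

Two limitations remain. We did not optimize the constant $\frac1{400}$, and a
deterministic version of Theorem~\ref{GV} would require efficient constructions of
binary codes approaching the Gilbert--Varshamov bound. Also, the fields in
Theorem~\ref{MDS} have exponential size. We do not know whether that theorem holds
for fields of size polynomial in the length.

\end{document}
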